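\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\GF}{\mathop{\text{$G$-{\tt ZipFlag}}}\nolimits}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Canonical parabolics of zip strata via Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Koskivirta's theorem on the canonical parabolic of a zip stratum, which determines the normalization of closed Ekedahl-Oort strata. The proof uses only Lang's theorem and standard facts on linear algebraic groups. The maximality clause of the original statement is false as printed. We give a counterexample for $GL_3$ and prove the clause in corrected form.
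\end{abstract}

\maketitle

\section*{Introduction}

The Dieudonn\'e module of a truncated Barsotti-Tate group of level 1 has a coarsest flag which is stable under Verschiebung and under preimages by Frobenius. This is Oort's canonical filtration \cite{Oort}. Koskivirta \cite{Kos} studied its analogue for an arbitrary reductive group, and used it to compute the normalization of the closure of an Ekedahl-Oort stratum.

The setting is the theory of Moonen, Pink, Wedhorn and Ziegler \cite{MW,PWZ}. A zip datum $\Zcal=(G,P,L,Q,M,\varphi)$ defines a stack $\GZip^\Zcal=[E\backslash G]$, whose strata $Z_w$ are indexed by a subset ${}^IW$ of the Weyl group. For each parabolic $P_0$ between a fixed Borel subgroup ${}^zB$ and $P$, Goldring and Koskivirta \cite{GK2} construct a $P/P_0$-bundle $\pi:\GF^{(\Zcal,P_0)}\to\GZip^\Zcal$. It has a coarse stratification, modelled on Bruhat cells, and a fine one, with strata $Z_{P_0,w}$. A fine stratum is said to have \emph{coarse closure} if it is open in a coarse stratum. Finally, each $w\in{}^IW$ determines a parabolic $P_w$, which in the case of Barsotti-Tate groups is the stabilizer of the canonical filtration \cite[Prop.~4.3.1]{Kos}. We prove the following for all zip data.

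\begin{thm1}[Th.~\ref{main}]
Let $w\in{}^IW$, and let $P_0$ range over the parabolics with ${}^zB\subset P_0\subset P$.
\begin{enumerate}[(a)]
\item The map $\pi:Z_{P_0,w}\to Z_w$ is an isomorphism if and only if $P_w\subset P_0$.
\item $P_w$ is the largest $P_0$ for which $Z_{P_0,w}$ is a coarse stratum. In particular, $Z_{P_w,w}$ has coarse closure.
\end{enumerate}
Thus $P_w$ is the only $P_0$ for which $Z_{P_0,w}$ is a coarse stratum and maps isomorphically onto $Z_w$.
\end{thm1}

This is the main theorem of \cite{Kos}, with one necessary change. There, maximality and uniqueness are asserted with ``has coarse closure'' in place of ``is a coarse stratum''. \emph{In that form both assertions are false}, already for Barsotti-Tate groups of height 3 (\S\ref{sec example}). All the other assertions of \cite[Th.~1]{Kos} are contained in Theorem 1, and the application to normalization is unaffected (Cor.~\ref{cor norm}). The corrected formulation is not ours. The introduction of Koskivirta, La Porta and Reppen \cite{KLR} characterizes $P_w$ as in the last sentence of Theorem 1, and also in terms of the stabilizer as in Lemma \ref{lem stab} below. That paper and its sequel \cite{KL} use $P_w$ to study singularities of strata closures.

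Our contribution is the proof. The argument of \cite{Kos} relies on the inductive theory of \cite{PWZ} for the dimension of an orbit, the structure of its reduced stabilizer, and the Lie algebra of the stabilizer. It also uses the transitivity and finiteness results of \cite{GK1,GK2} on flag strata, and a lemma on rational points deduced from the order formula for finite reductive groups. We use none of these. Theorem 1 follows from three short lemmas, each independent of the other two.
\begin{enumerate}[(1)]
\item The fine stratum is a single orbit. This is seen by iterating one endomorphism of a Borel subgroup (Lemma \ref{lem orbit}).
\item The smallest $P_0$ containing the stabilizer is $P_w$. Minimality forces its Levi subgroup to be stable under a twisted Frobenius, and one element of the stabilizer shows that it is large enough (Lemma \ref{lem stab}). The stabilizer is never computed, and its non-reducedness needs no separate treatment.
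\item A coarse stratum is a single orbit exactly when two Levi subgroups agree. This follows from Lang's theorem and the conjugacy of Borel subgroups (Lemma \ref{lem coarse}).
\end{enumerate}

These steps have antecedents. The statement of (1) is in \cite{GK1} for Borel subgroups and in \cite{Kos} in general. The criterion in (3) was derived by Wedhorn \cite[\S3]{Wed}, in the PEL case, from the classification of strata. In (2) we use the operation $(P,Q)\mapsto(P\cap Q)R_u(P)$, whose iteration underlies the work of B\'edard and Lusztig \cite{Bed,Lus} and of \cite{MW,PWZ}. The endomorphism in (1) is an elementwise form of the same reduction. C.~Lang \cite{CLang} describes the limit of such an iteration, for abstract groups, by an extremal property.

Section 1 fixes notation and lists the facts we assume. Section 2 describes the flag strata and proves (1). Section 3 proves (2) and (3), then the theorem and its corollary on normalization. Section 4, which is not needed for Theorem 1, determines exactly when $Z_{P_0,w}$ has coarse closure and gives the counterexample.

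\section{Preliminaries on $G$-zips}

\subsection{Zip data and frames}
We work over an algebraic closure $k$ of $\FF_p$ and write ${}^xH=xHx^{-1}$. Subgroups are smooth unless they are called subgroup schemes.

Let $G$ be a connected reductive $\FF_p$-group with Frobenius $\varphi$. Fix a zip datum $\Zcal=(G,P,L,Q,M,\varphi)$. Thus $P=L\ltimes U$ and $Q=M\ltimes V$ are parabolic subgroups of $G_k$ with given Levi decompositions, and $\varphi(L)=M$. Write $a\mapsto\bar a$ for the projection $P\to L$. The zip group
\[
E=\{(a,b)\in P\times Q,\ b\in\varphi(\bar a)V\}
\]
acts on $G$ by $(a,b)\cdot h=ahb^{-1}$, and $\GZip^\Zcal=[E\backslash G]$.

Fix also a frame, that is, a Borel pair $(B,T)$ and an element $z\in G(k)$ with
\[
B\subset Q,\quad {}^zB\subset P,\quad {}^zT\subset L,\quad
\varphi({}^zB\cap L)=B\cap M,\quad \varphi({}^zT)=T.
\]
Let $W$ be the Weyl group of $T$, with the length function $\ell$ given by $B$. Let $I$ be the type of $P$, and let ${}^IW$ be the set of elements $w$ which are shortest in $W_Iw$. Equivalently, $w\in{}^IW$ if and only if ${}^zB\cap L={}^{zw}B\cap L$.

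From now on we fix $w\in{}^IW$ with a representative $\dot w\in N_G(T)$, and we put $g=z\dot w$. The zip stratum of $w$ is $Z_w=[E\backslash G_w]$, where $G_w=E\cdot g$. Orbits carry their reduced structure.

\subsection{The twisted Frobenius}\label{sec twist}
It is convenient to move the base point $g$ to $1$. Put
\[
F(x)=g\varphi(x)g^{-1}.
\]
This endomorphism of $G_k$ is bijective on $k$-points. For $H\subset G$ write $H'={}^gH$. For a subgroup of $G\times G$, a prime denotes conjugation by $(1,g)$. The translation $h\mapsto hg^{-1}$ turns the action of $E$ into that of
\[
E'=\{(a,b)\in P\times Q',\ b\in F(\bar a)V'\}.
\]
The torus $T'={}^zT$ is $F$-stable, so $F$ permutes its root groups. Set $B_L={}^zB\cap L$. The frame axioms and the condition $w\in{}^IW$ give
\begin{equation}\label{basic}
{}^zB=B_L\ltimes U,\qquad B'=F(B_L)\ltimes V',\qquad B'\cap L=B_L.
\end{equation}

Let $L_w=\bigcap_{i\in\ZZ}F^i(L)$ be the largest subgroup of $L$ with $F(L_w)=L_w$, and put $P_w=L_w\cdot{}^zB$. These are the objects of \cite[\S1.4]{Kos}. That $P_w$ is a parabolic subgroup with Levi subgroup $L_w$ will be reproved in Lemma \ref{lem stab}. Each $F^i(L)$ is the centralizer of a subtorus of $T'$, hence so is $L_w$. Thus $L_w$ is a Levi subgroup of $G$ containing $T'$, and
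\[
B_w:=B_L\cap L_w=B'\cap L_w
\]
is a Borel subgroup of $L_w$. It is $F$-stable, because $F(B_L)\subset B'$.

\subsection{Standard facts}
Let $R_1,R_2$ be parabolic subgroups containing $T'$, and let $K_1,K_2$ be their Levi subgroups containing $T'$. We use the following facts.
\begin{enumerate}
\item[(F1)] The scheme $R_1\cap R_2$ is smooth and connected, with Levi factor $K_1\cap K_2$. The group $K_1\cap R_2$ is parabolic in $K_1$, and $R_1\cap R_2\subset(K_1\cap R_2)R_u(R_1)$.
\item[(F2)] If $K_1\subset R_2$, then $K_1\subset K_2$.
\item[(F3)] (Lang's theorem.) If $H\subset G$ is a closed connected subgroup with $F(H)=H$, then every element of $H$ has the form $xF(x)^{-1}$ with $x\in H$.
\end{enumerate}
For (F1) see \cite[Prop.~2.1]{DM}; smoothness holds because the Lie algebra of $R_1\cap R_2$ is spanned by those of $T'$ and of the common root groups. Fact (F2) holds because the roots of $K_1$ come in opposite pairs. Since $dF=0$, the fixed point scheme of $F$ is finite \'etale, so (F3) is a case of \cite[Th.~10.1]{St}.

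\section{Partial zip flags}

\subsection{The two stratifications}
Call a parabolic $P_0$ \emph{intermediate} if ${}^zB\subset P_0\subset P$. Write $P_0=L_0\ltimes U_0$ with $T'\subset L_0$, and put
\[
M_0=\varphi(L_0),\qquad Q_0=M_0B=\varphi(P_0\cap L)V,\qquad V_0=R_u(Q_0).
\]
Then $Q_0'=F(P_0\cap L)V'$ is a parabolic containing $B'$, with Levi subgroup $M_0'=F(L_0)$. Let $E_0$ be the zip group of $(G,P_0,L_0,Q_0,M_0,\varphi)$. It contains the smooth group
\[
E_{P_0}=E\cap(P_0\times G),
\]
since $V_0=\varphi(U_0\cap L)V$.

The stack of partial zip flags is
\[
\GF^{(\Zcal,P_0)}=[E\backslash(G\times P/P_0)]\simeq[E_{P_0}\backslash G].
\]
Here $E$ acts on $P/P_0$ through its first projection, and the isomorphism is restriction to the fiber over the base point of $P/P_0$. In the second presentation, $\pi$ is the natural map $[E_{P_0}\backslash G]\to[E\backslash G]$. By definition \cite[\S\S2--3]{GK2}, the fine strata are the quotients by $E_{P_0}$ of the $E_0$-orbits in $G$, and the coarse strata are the quotients of the $P_0\times Q_0$-orbits. The fine stratum of $w$ and the coarse stratum containing it are therefore
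\begin{equation}\label{strata}
Z_{P_0,w}=[E_{P_0}\backslash(E_0\cdot g)]\ \subset\ [E_{P_0}\backslash P_0gQ_0].
\end{equation}

\subsection{Transitivity on the fine stratum}

\begin{lemma}\label{lem orbit}
For every intermediate parabolic $P_0$, one has $E_0\cdot g=E_{P_0}\cdot g$.
\end{lemma}

\begin{proof}
We must show that $E_0'\cdot1=E'_{P_0}\cdot1$. Both groups project onto $P_0$, so $E_0'=E'_{P_0}(1\times V_0')$ and $E_0'\cdot1=E'_{P_0}\cdot V_0'$. As $V_0'\subset B'$, it is enough to prove that $B'\subset E'_{P_0}\cdot1$.

By \eqref{basic}, the condition $b\in F(\theta(b))V'$ defines a homomorphism of abstract groups
\[
\theta:B'(k)\longrightarrow B_L(k)\subset B'(k).
\]
The pair $(\theta(b),b)$ lies in $E'_{P_0}$ and sends $b$ to $\theta(b)$. Hence all the $\theta^i(b)$ lie in the orbit of $b$.

Choose $n\geq1$ such that $F^n$ preserves every root group of $T'$, and let $X\subset B'$ be a root group. Either $X\subset V'$ and $\theta(X)=1$, or $\theta(X)=F^{-1}(X)$ is a root group of $B_L$. So if $\theta^n(X)\neq1$, then $F^{-1}(X),\dots,F^{-n}(X)=X$ all lie in $B_L$, and hence $\theta^n(X)=X\subset B_w$. Also $\theta(T')=T'$. Since $B'$ is generated by $T'$ and its root groups, we get $\theta^n(B')\subset B_w$.

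By Lang's theorem in $B_w$, we can write $\theta^n(b)=xF(x)^{-1}=(x,F(x))\cdot1$ with $x\in B_w$. The pair $(x,F(x))$ lies in $E'_{P_0}$, so $b\in E'_{P_0}\cdot1$.
\end{proof}

The first projection identifies the scheme-theoretic stabilizer of $g$ in $E$ with the subgroup scheme
\begin{equation}\label{def S}
S=\{a\in P,\ (a,a)\in E'\}=\{a\in P,\ a\in F(\bar a)V'\}.
\end{equation}

\begin{proposition}\label{prop iso}
The projection $\pi$ maps $Z_{P_0,w}$ onto $Z_w$. The induced morphism is an isomorphism if and only if $S\subset P_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem orbit} and \eqref{strata}, $Z_{P_0,w}$ is the classifying stack of the stabilizer of $g$ in $E_{P_0}$, which is $S\cap P_0$. Likewise $Z_w$ is the classifying stack of $S$, and $\pi$ is induced by the inclusion $S\cap P_0\subset S$. Its base change along the fppf cover $\Spec k\to Z_w$ is $S/(S\cap P_0)\to\Spec k$.
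\end{proof}

\section{The canonical parabolic}

\subsection{Statement}

\begin{theorem}\label{main}
Consider the following conditions on an intermediate parabolic $P_0$:
\begin{enumerate}[(i)]
\item $\pi:Z_{P_0,w}\to Z_w$ is an isomorphism;
\item $Z_{P_0,w}$ is a coarse stratum.
\end{enumerate}
Condition {\rm(i)} holds if and only if $P_w\subset P_0$, and $P_w$ is the largest $P_0$ satisfying {\rm(ii)}. In particular, $Z_{P_w,w}$ has coarse closure, and $P_w$ is the only $P_0$ satisfying both conditions.
\end{theorem}

We treat the two conditions in turn, and conclude at the end of \S\ref{sec ii}.

\subsection{Condition (i)}
The intermediate parabolics form a finite set which contains $P$ and, by (F1), is closed under scheme-theoretic intersection. Hence there is a smallest one containing $S$.

\begin{lemma}\label{lem stab}
The smallest intermediate parabolic containing $S$ has Levi subgroup $L_w$. It is therefore equal to $P_w$.
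\end{lemma}

\begin{proof}
Denote this parabolic by $P_0$. Let $a$ be a point of $S$ with values in any $k$-algebra. Then $\bar a\in P_0\cap L$, so $a\in F(\bar a)V'\subset Q_0'$. By (F1),
\[
S\subset P\cap Q_0'\subset(L\cap Q_0')U.
\]
The group on the right is an intermediate parabolic, because $B_L\subset B'\subset Q_0'$. By minimality it contains $P_0$. Intersecting with $L$ gives $L_0\subset Q_0'$, so $L_0\subset F(L_0)$ by (F2). These connected groups have the same dimension. Hence $F(L_0)=L_0$, and so $L_0\subset L_w$.

For the reverse inclusion, consider the elements of $N_{L_w}(T')$ which conjugate $B_w$ to the opposite Borel subgroup of $L_w$. They form an $F$-stable coset $yT'$. By Lang's theorem, $y^{-1}F(y)=tF(t)^{-1}$ for some $t\in T'$. Replacing $y$ by $yt$, we may assume that $F(y)=y$. Then $y\in S$ by \eqref{def S}, so $y\in P_0$. Thus $P_0$ contains the opposite Borel subgroups $B_w$ and ${}^yB_w$, which generate $L_w$. By (F2), $L_w\subset L_0$.
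\end{proof}

\subsection{Condition (ii)}\label{sec ii}

\begin{lemma}\label{lem coarse}
The stratum $Z_{P_0,w}$ is a coarse stratum if and only if $F(L_0)=L_0$.
\end{lemma}

\begin{proof}
By \eqref{strata}, the first condition means that $E_0'\cdot1=P_0Q_0'$. Suppose that $F(L_0)=L_0$. Then $P_0Q_0'=U_0L_0V_0'$. By Lang's theorem, each element of this set has the form
\[
uxF(x)^{-1}v=(ux,v^{-1}F(x))\cdot1,\qquad u\in U_0,\ x\in L_0,\ v\in V_0',
\]
and so lies in $E_0'\cdot1$.

Conversely, suppose that $E_0'\cdot1=P_0Q_0'$. Let $\lambda:P_0\to L_0$ and $\rho:Q_0'\to M_0'$ be the Levi projections. The group $H=P_0\cap Q_0'$ acts on $M_0'=F(L_0)$ by
\[
a*m=\rho(a)\,m\,F(\lambda(a))^{-1}.
\]
This action is transitive. Indeed, any $m\in M_0'$ equals $ab^{-1}$ for some $(a,b)\in E_0'$. Then $a=mb$ lies in $H$, and $m=\rho(a)\rho(b)^{-1}=a*1$.

Let $D$ be a Borel subgroup of $H$. The groups $\rho(D)$ and $F(\lambda(D))$ are connected and solvable. Hence there are a Borel subgroup $C\subset M_0'$ and an element $m\in M_0'$ with $\rho(D)\subset C$ and $F(\lambda(D))\subset m^{-1}Cm$. Then $D*m\subset Cm$, so
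\[
\dim M_0'=\dim(H*m)\leq\dim(H/D)+\dim(D*m)\leq\dim(H/D)+\dim C.
\]
Thus $\dim(M_0'/C)\leq\dim(H/D)$. The left side is half the number of roots of $M_0'$. By (F1), the right side is half the number of roots of $L_0\cap M_0'$. It follows that $M_0'\subset L_0$, and equality holds since the dimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop iso} and Lemma \ref{lem stab}, condition (i) is equivalent to $P_w\subset P_0$. The Levi subgroup $L_w$ of $P_w$ is $F$-stable, so $P_w$ satisfies (ii) by Lemma \ref{lem coarse}. If $P_0$ satisfies (ii), the same lemma gives $F(L_0)=L_0$. Hence $L_0\subset L_w$ and $P_0=L_0\cdot{}^zB\subset P_w$.
\end{proof}

\subsection{Normalization and Ekedahl-Oort strata}
For completeness, we recall how \cite{Kos} deduces the normalization from the theorem. Put
\[
Y_w=\{(h,aP_w)\in G\times P/P_w,\ a^{-1}h\varphi(\bar a)\in\overline{P_wgQ_w}\},
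\]
where $Q_w=\varphi(L_w)B$. By Theorem \ref{main}, $[E\backslash Y_w]$ is the closure of $Z_{P_w,w}$.

Let $\zeta:X\to\GZip^\Zcal$ be a smooth morphism from a $k$-scheme. The main example is Zhang's map \cite{Zhang} on the special fiber of a Hodge-type Shimura variety with hyperspecial level at $p$. Denote by $X_w$ and $X_{P_w,w}$ the pullbacks of $Z_w$ and $Z_{P_w,w}$ along $\zeta$.

\begin{corollary}\label{cor norm}
The normalization of $\overline G_w$ is $\Spec\Ocal(Y_w)$. The normalization of $\overline X_w$ is the Stein factorization of $\overline X_{P_w,w}\to\overline X_w$, and is the pullback of $[E\backslash\Spec\Ocal(Y_w)]$ along $\zeta$.
\end{corollary}

\begin{proof}
The variety $Y_w$ is a fiber bundle over $P/P_w$ with fiber $\overline{P_wgQ_w}$. It is irreducible, and it is normal because Schubert varieties are normal \cite{RR}. The first projection is proper, and by Theorem \ref{main} it maps a dense open subset of $Y_w$ isomorphically onto $G_w$. Its Stein factorization is therefore the normalization of $\overline G_w$. This equals $\Spec\Ocal(Y_w)$ because $\overline G_w$ is affine. Closure, normalization and Stein factorization commute with smooth base change, which gives the second assertion.
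\end{proof}

\section{Strata with coarse closure}

We now examine the weaker condition that $Z_{P_0,w}$ be open in its coarse stratum.

\subsection{A criterion in terms of roots}
We first recover two known results, \cite[Prop.~2.2.1(2)]{Kos} and the dimension formula of \cite[Th.~7.5]{PWZ}.

\begin{lemma}\label{lem dim}
For every intermediate $P_0$, the map $\pi:Z_{P_0,w}\to Z_w$ is finite \'etale, and $\dim(E_0\cdot g)=\dim P_0+\ell(w)$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem stab} shows that $S\subset P_w\cap Q_w'$. These two parabolics share the Levi subgroup $L_w$, and by (F1) their Levi projections agree on the intersection. By \eqref{def S}, this common projection sends $S$ into the fixed point scheme of $F$, which is finite \'etale. Hence the identity component of the scheme $S$ lies in $R_u(P_w)\subset{}^zB\subset P_0$. So $S/(S\cap P_0)$ is finite \'etale, and by the proof of Proposition \ref{prop iso}, so is $\pi$.

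By Lemma \ref{lem orbit}, it follows that $\dim(E_0\cdot g)-\dim P_0=\dim V-\dim S$, which does not depend on $P_0$. For $P_0={}^zB$, Lemma \ref{lem coarse} gives $E_0\cdot g=zB\dot wB$, so this number is $\ell(w)$.
\end{proof}

Write $\Phi(H)$ for the set of $T'$-roots of a subgroup $H\supset T'$, and $U_\alpha$ for the root group of $\alpha$. Define a permutation $\tau$ of $\Phi(G)$ by $F(U_\alpha)=U_{\tau\alpha}$. It is the restriction of a linear map, since $(\tau\alpha)\circ F=p\alpha$. Let $\Delta_0$ be the set of simple roots of $L_0$ with respect to $B_L\cap L_0$.

\begin{proposition}\label{prop open}
The stratum $Z_{P_0,w}$ has coarse closure if and only if
\begin{equation}\label{open}
-\tau\alpha\in\Phi(P_0)\quad\text{for all }\alpha\in\Delta_0.
\end{equation}
There is a largest intermediate parabolic $P_w^+$ with this property, and $P_w\subset P_w^+$.
\end{proposition}

\begin{proof}
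We have $\dim P_0Q_0'=\dim P_0+|\Phi(Q_0')\setminus\Phi(P_0)|$. By \eqref{basic}, a root of $B'$ which is a root of $P$ is a root of ${}^zB$. Hence
\[
\ell(w)=|\Phi(B')\setminus\Phi({}^zB)|=|\Phi(B')\setminus\Phi(P_0)|.
\]
By Lemma \ref{lem dim}, the orbit $E_0'\cdot1$ is therefore open in the irreducible variety $P_0Q_0'$ if and only if $\Phi(Q_0')\setminus\Phi(B')\subset\Phi(P_0)$. The set on the left consists of the roots $-\tau\alpha$ with $\alpha\in\Phi(B_L\cap L_0)$. Since $\Phi(P_0)$ is the set of roots in a half-space, it suffices to test $\alpha\in\Delta_0$. This gives \eqref{open}.

If two intermediate parabolics satisfy \eqref{open}, so does the parabolic they generate, whose set $\Delta_0$ is the union of theirs. Hence $P_w^+$ exists. It contains $P_w$ by Theorem \ref{main}.
\end{proof}

Since $P_w^+$ also satisfies condition (i), the maximality and uniqueness assertions of \cite[Th.~3.1.3]{Kos} hold as printed precisely for those $w$ with $P_w^+=P_w$.

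\subsection{A counterexample for $GL_3$}\label{sec example}
Take the zip datum of Barsotti-Tate groups of height 3 and dimension 1. Thus $G=GL_3$, the groups $P$ and $Q$ are the stabilizers of $\langle e_3\rangle$ and $\langle e_1,e_2\rangle$, and $L=M=GL_2\times GL_1$. Let $B$ be the upper triangular Borel subgroup and $T$ the diagonal torus, with standard characters $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put
\[
z=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
\dot w=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
g=z\dot w=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]
Then ${}^zB\cap L=B\cap L={}^gB\cap L$, so $(B,T,z)$ is a frame and $w\in{}^IW$. We have $L\cap F(L)=T$. Hence $L_w=T$ and $P_w={}^zB\neq P$.

Now take $P_0=P$, for which $\pi$ is the identity. The set $\Delta_0$ consists of $\alpha=\varepsilon_1-\varepsilon_2$, and $-\tau\alpha=\varepsilon_3-\varepsilon_1$ is a root of $P$. So $Z_{P,w}$ has coarse closure. One can also check this directly: $PgQ$ is the hypersurface of $GL_3$ on which the upper left $2\times2$ minor vanishes, and $G_w\subset PgQ$ has dimension $\dim P+\ell(w)=8$.

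Thus $P_w$ is not the largest parabolic for which the stratum has coarse closure, and both $P_w$ and $P$ are canonical in the sense of \cite[Def.~3.1.1]{Kos}. The step that fails is in the proof of \cite[Lem.~3.3.1]{Kos}, where the map
\[
(P_0\cap{}^gQ_0)/({}^zB\cap{}^gB)\longrightarrow P_0/{}^zB
\]
is taken to be an embedding. In this example $P\cap{}^gQ={}^zB$, so the map contracts a line to a point.

\end{document}
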